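\documentclass[a4paper,12pt,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Hil}{\mathscr H}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Radial Schur Multipliers on Homogeneous Trees by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haagerup, Steenstrup and Szwarc proved that a radial kernel on a homogeneous tree of degree $q+1$ ($2\leq q\leq\infty$) is a Schur multiplier precisely when a certain Hankel matrix is of trace class, and they computed its Schur norm. We give a short proof of the whole theorem. The necessity of the condition and the sharp lower bound were originally derived from the structure of the Toeplitz algebra. Here they are obtained by averaging a Hilbert space factorization of the kernel over the children of each vertex and adding up the variances.
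\end{abstract}

\section*{Introduction}

Given a non-empty set $Y$, a kernel $\psi:Y\times Y\to\C$ is a \emph{Schur multiplier} if entrywise multiplication by $\psi$ is a bounded map on the bounded operators on $\ell^2(Y)$. The norm of this map is the \emph{Schur norm} $\|\psi\|_S$. We shall use the following classical description of it, cf.~\cite[Theorem~5.1]{Pis}.

\begin{proposition}[Grothendieck]
\label{Grothendieck}
For $\psi:Y\times Y\to\C$ and $C\geq0$ the following are equivalent:
\begin{itemize}
\item[(i)] $\psi$ is a Schur multiplier and $\|\psi\|_S\leq C$.
\item[(ii)] There are maps $P,Q$ from $Y$ into a Hilbert space $\Hil$ with
\[
\psi(x,y)=\ip{P(x)}{Q(y)},\quad\|P(x)\|^2\leq C,\quad\|Q(y)\|^2\leq C\qquad(x,y\in Y).
\]
\end{itemize}
\end{proposition}

Now let $X$ be the vertex set of a tree in which every vertex has $q+1$ neighbors ($2\leq q\leq\infty$), and let $\dd$ be its path metric. A sequence $\dot\varphi:\N_0\to\C$ determines the \emph{radial} kernel
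\[
\tilde\varphi(x,y)=\dot\varphi(\dd(x,y))\qquad(x,y\in X)
\]
and the Hankel matrix $H=(h_{i,j})_{i,j\in\N_0}$ with entries
\[
h_{i,j}=\dot\varphi(i+j)-\dot\varphi(i+j+2).
\]
Write $\|\cdot\|_1$ for the trace class norm, and put $\tau(A)=SAS^*$, where $S$ is the forward shift on $\ell^2(\N_0)$. Throughout the paper $\frac1q$ is read as $0$ when $q=\infty$. Our purpose is to give a simple proof of the main theorem of~\cite{HSS}.

\begin{theorem}[Haagerup, Steenstrup, Szwarc]
\label{main}
Let $2\leq q\leq\infty$. The kernel $\tilde\varphi$ is a Schur multiplier if and only if $H$ is of trace class. When this holds, the numbers
\[
c_\pm=\tfrac12\lim_{n\to\infty}\dot\varphi(2n)\pm\tfrac12\lim_{n\to\infty}\dot\varphi(2n+1)
\]
are well defined, and
\[
\|\tilde\varphi\|_S=|c_+|+|c_-|+\big(1-\tfrac1q\big)\big\|\big(I-\tfrac\tau q\big)^{-1}H\big\|_1 .
\]
For $q=\infty$ the last term is $\|H\|_1$.
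\end{theorem}

The proof is given in section~\ref{homtree}. The hard half of the theorem consists of the necessity of the condition and the lower bound for the norm. In~\cite{HSS} one constructs an isometry $U$ of $\ell^2(X)$, shows that the multiplier preserves $C^*(U)$, and uses Coburn's theorem to produce a functional on this algebra. The Wold decomposition, applied in the universal representation, splits the functional into a trace class operator and a measure on the circle, and both parts are then identified.

We use none of these steps. Instead we orient the tree towards an end, take $P$ and $Q$ from Proposition~\ref{Grothendieck}, and let $P_i(v)$ and $Q_j(v)$ be their means over the descendants of $v$ of generation $i$ and $j$, respectively. The $(i,j)$ entry of $(1-\frac1q)(I-\frac\tau q)^{-1}H$ turns out to be the covariance of $P_i$ and $Q_j$ over the children of any vertex (Lemma~\ref{means}). The trace class norm of a covariance matrix is bounded by a sum of variances, and this sum telescopes. Proposition~\ref{Grothendieck} and the basic properties of the trace class are the only results quoted in the proof.

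In section~\ref{fn} we record the version of the theorem for free groups. The results of~\cite{HSS} on spherical functions and on $PGL_2(\mathbb Q_q)$ are deduced there from Theorem~\ref{main}, and we do not repeat those deductions.

For free groups the theorem goes back to a 1987 manuscript of Haagerup and Szwarc (cf.~the introduction to~\cite{HSS}), and Wysocza\'nski~\cite{Wys} proved an analogue for free products. Mei and de la Salle~\cite[Section~2.2]{MS} gave a short account of sufficiency, with an upper bound in terms of $\|H\|_1$. Vergara~\cite{Ver1,Ver2} extended the theorem to products of trees, proving necessity by the method of~\cite{HSS}. Recently Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Wang~\cite{GPPW} treated the Schatten classes $S_p$ for $1<p<\infty$ by means of noncommutative martingale transforms, and the answer in that range is different.

Our upper bound is the construction of~\cite{HSS}, written with tensors as in~\cite{MS} and verified more directly. The passage from finite to infinite degree is also taken from~\cite{HSS}, and our averaging operator is given by the same formula as their $q^{-1/2}U^*$. Telescoping of variances is a familiar device from martingale theory. What we believe to be new is the proof of necessity and of the lower bound for $q<\infty$.

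\section{Radial Schur multipliers on homogeneous trees}
\label{homtree}

We keep the notation of the introduction. For a matrix $A=(a_{i,j})_{i,j\in\N_0}$, let $A_n$ denote the corner $(a_{i,j})_{0\leq i,j<n}$. The following facts are standard.

\begin{lemma}
\label{trace}
\leavevmode
\begin{itemize}
\item[(i)] If $\xi_1,\eta_1,\ldots,\xi_n,\eta_n$ are vectors in a Hilbert space, then
\[
\big\|(\ip{\xi_i}{\eta_j})_{i,j}\big\|_1\leq\tfrac12\sum_i\big(\|\xi_i\|^2+\|\eta_i\|^2\big).
\]
\item[(ii)] If $A$ is of trace class, then $a_{i,j}=\ip{\xi_i}{\eta_j}$ for some vectors satisfying $\sum_i\|\xi_i\|^2=\sum_j\|\eta_j\|^2=\|A\|_1$. In particular, $\sum_k|a_{m+k,n+k}|<\infty$ for all $m,n\in\N_0$.
\item[(iii)] If $\sup_n\|A_n\|_1<\infty$, then $A$ is of trace class and $\|A\|_1\leq\liminf_n\|A_n\|_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) say that the trace class norm of a matrix is the least product of Hilbert--Schmidt norms over its factorizations. An optimal factorization comes from the polar decomposition. For (iii), note that $|\sum_{i,j}a_{i,j}b_{j,i}|\leq\|B\|\liminf_n\|A_n\|_1$ for every finitely supported matrix $B$, and recall that the trace class is the dual of the compact operators.
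\end{proof}

Define a matrix $G=(g_{i,j})_{i,j\in\N_0}$ recursively by
\begin{equation}
\label{G}
g_{i,j}=h_{i,j}+\tfrac1q\,g_{i-1,j-1}\qquad(i,j\in\N_0),
\end{equation}
where entries with a negative index are $0$. Thus $H=G-\frac1q\tau(G)$. Since $\tau$ is a contraction on the trace class and $\frac1q<1$, the matrix $G$ is of trace class if and only if $H$ is, and then $G=(I-\frac\tau q)^{-1}H$. In this case the telescoping series $\sum_kh_{m+k,n+k}$ converge by Lemma~\ref{trace}(ii). Hence the limits defining $c_\pm$ exist, and
\begin{equation}
\label{diagonal}
\sum_{k=0}^\infty h_{m+k,n+k}=\dot\varphi(m+n)-c_+-c_-(-1)^{m+n}\qquad(m,n\in\N_0).
\end{equation}
Theorem~\ref{main} therefore takes the following form.

\begin{theorem}
\label{mainG}
For $2\leq q\leq\infty$ the following are equivalent:
\begin{itemize}
\item[(i)] $\tilde\varphi$ is a Schur multiplier.
\item[(ii)] $G$ is of trace class.
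\end{itemize}
Under these conditions $\|\tilde\varphi\|_S=|c_+|+|c_-|+\big(1-\frac1q\big)\|G\|_1$.
\end{theorem}

Fix an infinite geodesic ray in $X$. From each vertex $x$ there is exactly one ray which eventually runs along the fixed one, and we write it as $x,c(x),c^2(x),\ldots$. The vertices $w$ with $c(w)=v$ are called the \emph{children} of $v$. They are the $q$ neighbors of $v$ other than $c(v)$. The rays from two vertices $x,y$ first meet at a vertex $c^m(x)=c^n(y)$ on the path from $x$ to $y$, and they coincide from there on. Hence
\begin{equation}
\label{merge}
\begin{gathered}
\dd(x,y)=m+n,\\
c^i(x)=c^j(y)\iff(i,j)=(m+k,n+k)\mbox{ for some }k\in\N_0 .
\end{gathered}
\end{equation}
Below, a statement in square brackets stands for $1$ if it is true and for $0$ if it is false.

\begin{proof}[Proof of Theorem~\ref{mainG}, (ii)$\implies$(i) and the upper bound]
For $x\in X$ define $\delta'_x\in\ell^2(X)$ by
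\[
\delta_x'=\delta_x-\frac1q\sum_{c(z)=c(x)}\delta_z,
\]
so that $\delta'_x=\delta_x$ when $q=\infty$. Expanding the inner product gives
\[
\ip{\delta'_x}{\delta'_y}=[x=y]-\tfrac1q[c(x)=c(y)]\qquad(x,y\in X).
\]
Write $g_{i,j}=\ip{\xi_i}{\eta_j}$ as in Lemma~\ref{trace}(ii), and put
\[
P(x)=\sum_{i=0}^\infty\delta'_{c^i(x)}\otimes\xi_i,\qquad Q(y)=\sum_{j=0}^\infty\delta'_{c^j(y)}\otimes\eta_j\qquad(x,y\in X).
\]
The terms of each series are mutually orthogonal, so
\[
\|P(x)\|^2=\|Q(y)\|^2=\big(1-\tfrac1q\big)\|G\|_1 .
\]
By~\eqref{G}, \eqref{merge} and~\eqref{diagonal},
\begin{align*}
\ip{P(x)}{Q(y)}
&=\sum_{i,j=0}^\infty g_{i,j}\Big([c^i(x)=c^j(y)]-\tfrac1q[c^{i+1}(x)=c^{j+1}(y)]\Big)\\
&=\sum_{i,j=0}^\infty\big(g_{i,j}-\tfrac1q\,g_{i-1,j-1}\big)[c^i(x)=c^j(y)]\\
&=\sum_{k=0}^\infty h_{m+k,n+k}=\tilde\varphi(x,y)-c_+-c_-(-1)^{\dd(x,y)}.
\end{align*}
The sums converge absolutely, because their non-zero terms lie on a single diagonal. For a fixed vertex $x_0$ we have $(-1)^{\dd(x,y)}=(-1)^{\dd(x,x_0)}(-1)^{\dd(y,x_0)}$, so this kernel has Schur norm $1$, as does the constant kernel $1$. Proposition~\ref{Grothendieck} and the triangle inequality now show that $\tilde\varphi$ is a Schur multiplier with
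\[
\|\tilde\varphi\|_S\leq|c_+|+|c_-|+\big(1-\tfrac1q\big)\|G\|_1 .\qedhere
\]
\end{proof}

We turn to the converse, and suppose first that $q<\infty$. For a scalar or vector valued function $f$ on $X$, let
\[
Ef(v)=\frac1q\sum_{c(w)=v}f(w)\qquad(v\in X).
\]
Then $E^if(v)$ is the mean of $f$ over the vertices $x$ with $c^i(x)=v$.

\begin{lemma}
\label{means}
Let $q<\infty$, and let $P,Q:X\to\Hil$ satisfy $\tilde\varphi(x,y)=\ip{P(x)}{Q(y)}$ for all $x,y\in X$. Put $P_i=E^iP$ and $Q_j=E^jQ$. Then, for $i,j\in\N_0$ and $v\in X$,
\begin{gather}
\label{mean}
\ip{P_i(v)}{Q_j(v)}=\dot\varphi(i+j+2)+g_{i,j},\\
\label{cov}
\frac1q\sum_{c(w)=v}\ip{P_i(w)-P_{i+1}(v)}{Q_j(w)-Q_{j+1}(v)}=\big(1-\tfrac1q\big)g_{i,j}.
\end{gather}
\end{lemma}

\begin{proof}
If $i=0$ or $j=0$, both sides of~\eqref{mean} equal $\dot\varphi(i+j)$. Assume that~\eqref{mean} holds for a pair $(i,j)$ at every vertex, and let $w,w'$ be children of $v$. If $w\neq w'$, then $c^i(x)=w$ and $c^j(y)=w'$ imply $\dd(x,y)=i+j+2$. Together with the assumption, which covers $w=w'$, this gives
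\[
\ip{P_i(w)}{Q_j(w')}=\dot\varphi(i+j+2)+[w=w']\,g_{i,j}.
\]
Taking the mean over all $q^2$ pairs $(w,w')$ we get
\begin{equation}
\label{step}
\ip{P_{i+1}(v)}{Q_{j+1}(v)}=\dot\varphi(i+j+2)+\tfrac1q\,g_{i,j}.
\end{equation}
By~\eqref{G} the right hand side equals $\dot\varphi(i+j+4)+g_{i+1,j+1}$. So~\eqref{mean} and~\eqref{step} hold for all $i,j$ by induction.

Since $P_{i+1}=EP_i$ and $Q_{j+1}=EQ_j$, the left hand side of~\eqref{cov} expands to
\[
\frac1q\sum_{c(w)=v}\ip{P_i(w)}{Q_j(w)}-\ip{P_{i+1}(v)}{Q_{j+1}(v)}.
\]
Hence~\eqref{cov} is the difference of~\eqref{mean} and~\eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainG}, (i)$\implies$(ii) and the lower bound, for $q<\infty$]
Choose $P,Q$ as in Proposition~\ref{Grothendieck} with $C=\|\tilde\varphi\|_S$, and define functions $u_i:X\to[0,C]$ by
\[
u_i(v)=\tfrac12\big(\|P_i(v)\|^2+\|Q_i(v)\|^2\big)\qquad(i\in\N_0).
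\]
For a given vertex $v$, consider the vectors
\[
\xi_i=\frac1{\sqrt q}\bigoplus_{c(w)=v}\big(P_i(w)-P_{i+1}(v)\big),\qquad
\eta_j=\frac1{\sqrt q}\bigoplus_{c(w)=v}\big(Q_j(w)-Q_{j+1}(v)\big).
\]
By~\eqref{cov} we have $\ip{\xi_i}{\eta_j}=(1-\frac1q)g_{i,j}$. The usual formula for a variance gives
\[
\tfrac12\big(\|\xi_i\|^2+\|\eta_i\|^2\big)=Eu_i(v)-u_{i+1}(v).
\]
Put $F_n=u_0+\cdots+u_{n-1}$. By Lemma~\ref{trace}(i), at every point of $X$,
\begin{equation}
\label{telescope}
\big(1-\tfrac1q\big)\|G_n\|_1\leq\sum_{i=0}^{n-1}(Eu_i-u_{i+1})=EF_n-F_n+u_0-u_n .
\end{equation}

The term $u_n$ will account for $c_\pm$. Let $B_n$ be the $2\times2$ matrix with entries $\dot\varphi(i+j+2)+g_{i,j}$, where $i,j\in\{n,n+1\}$. By~\eqref{mean} and Lemma~\ref{trace}(i) we have $\|B_n\|_1\leq u_n+u_{n+1}$ at every point of $X$. Add this inequality to~\eqref{telescope} for $n$ and for $n+1$. With $F=F_n+F_{n+1}$, the result is
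\[
\big(1-\tfrac1q\big)\big(\|G_n\|_1+\|G_{n+1}\|_1\big)+\|B_n\|_1\leq2C+EF(v)-F(v)\qquad(v\in X).
\]
The function $F$ is bounded and $EF(v)\leq\sup F$. Letting $F(v)$ approach $\sup F$ we conclude that
\begin{equation}
\label{key}
\big(1-\tfrac1q\big)\big(\|G_n\|_1+\|G_{n+1}\|_1\big)+\|B_n\|_1\leq2C\qquad(n\geq1).
\end{equation}

By Lemma~\ref{trace}(iii), $G$ is of trace class. Thus $c_\pm$ exist and the entries of $G$ tend to $0$ along each diagonal, so that
\[
\lim_{n\to\infty}B_n=\begin{pmatrix}c_++c_-&c_+-c_-\\c_+-c_-&c_++c_-\end{pmatrix}.
\]
This matrix has the orthogonal eigenvectors $(1,\pm1)$ with eigenvalues $2c_\pm$, so its trace class norm is $2|c_+|+2|c_-|$. Letting $n\to\infty$ in~\eqref{key} and using Lemma~\ref{trace}(iii) again, we obtain
\[
|c_+|+|c_-|+\big(1-\tfrac1q\big)\|G\|_1\leq C=\|\tilde\varphi\|_S .\qedhere
\]
\end{proof}

Only the tree of infinite degree remains, and there $G=H$.

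\begin{proof}[Proof of Theorem~\ref{mainG}, (i)$\implies$(ii) and the lower bound, for $q=\infty$]
For each integer $r\geq2$, the tree $X$ contains a homogeneous subtree of degree $r+1$. By Proposition~\ref{Grothendieck}, the restriction of $\tilde\varphi$ to this subtree is a Schur multiplier of norm at most $\|\tilde\varphi\|_S$. The case of finite degree shows that $H$ is of trace class and that
\[
|c_+|+|c_-|+\big(1-\tfrac1r\big)\big\|\big(I-\tfrac\tau r\big)^{-1}H\big\|_1\leq\|\tilde\varphi\|_S .
\]
As $r\to\infty$, the operator $(I-\frac\tau r)^{-1}$ tends to $I$ in norm, so the left hand side tends to $|c_+|+|c_-|+\|H\|_1$.
\end{proof}

\section{Applications to free groups}
\label{fn}

Let $\Gamma$ be the free product of $M$ copies of $\Z/2\Z$ and $N$ copies of $\Z$, where $0\leq M,N\leq\infty$ and $q=M+2N-1\geq2$. Write $|x|$ for the word length in the natural generators, and $M_0A(\Gamma)$ for the space of completely bounded Fourier multipliers of $\Gamma$. As in~\cite{HSS}, Theorem~\ref{main} has the following consequence.

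\begin{corollary}
The function $\varphi(x)=\dot\varphi(|x|)$ belongs to $M_0A(\Gamma)$ if and only if $H$ is of trace class, and then
\[
\|\varphi\|_{M_0A(\Gamma)}=|c_+|+|c_-|+\big(1-\tfrac1q\big)\big\|\big(I-\tfrac\tau q\big)^{-1}H\big\|_1 .
\]
\end{corollary}

\begin{proof}
By a theorem of Bo\.zejko and Fendler~\cite{BF}, a function $\varphi$ on a discrete group $\Gamma$ lies in $M_0A(\Gamma)$ exactly when $(x,y)\mapsto\varphi(y^{-1}x)$ is a Schur multiplier, and the two norms agree. The Cayley graph of our group is a homogeneous tree of degree $q+1$ with $\dd(x,y)=|y^{-1}x|$, so this kernel is $\tilde\varphi$.
\end{proof}

\end{document}
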